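\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Beyond Analyze Gauss: Optimal Private Matrix Approximation for Every Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the optimal error with which a covariance matrix $M$ can be released under $(\eps,\delta)$-differential privacy, for every spectrum and in every unitarily invariant norm. To each spectrum $\sigma$ we attach an explicit vector $r(\sigma)$. One polynomial-time algorithm, which is told neither the spectrum nor the norm, has error at most the norm of $r(\sigma)$. No private mechanism does better on the datasets whose eigenvalues are at most $\sigma$, up to an inverse-polynomial tolerance. As a consequence we obtain the optimal Frobenius error of rank-$k$ approximation under a relative eigenvalue gap. The $\sqrt{kd}$ bound known for the Gaussian mechanism is optimal when the tail of the spectrum is heavy, while for light tails the optimal error has no polynomial dependence on the dimension $d$. The algorithm shapes its noise like the data without ever releasing that shape. The lower bound follows from integration by parts on the orthogonal group along a chain of geometrically decreasing eigenvalues.
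\end{abstract}

\tableofcontents

\section{Introduction}

Principal component analysis and low-rank approximation read a dataset $A\in\R^{n\times d}$ only through its covariance matrix $M:=A^\top A$. When each row of $A$ belongs to an individual, one would like to publish an accurate approximation of $M$ that reveals little about any one row. Throughout, a \emph{dataset} is a matrix whose rows have Euclidean norm at most $1$, the sizes $n$ and $d$ are public, and \emph{neighboring} datasets differ in one row. Two distributions are \emph{$(\eps,\delta)$-indistinguishable} if the probability of any event under either one is at most $e^\eps$ times its probability under the other, plus $\delta$. A mechanism is \emph{$(\eps,\delta)$-differentially private} (DP) if its outputs on neighboring datasets are $(\eps,\delta)$-indistinguishable \cite{DMNS,DR}.

{\bf The problem.} Let $\sigma_1\ge\cdots\ge\sigma_d$ be the eigenvalues of $M$, and let $M_k$ be its best rank-$k$ approximation. We ask how accurately a private mechanism can approximate $M$ or $M_k$, as a function of the whole vector $\sigma$. Worst-case bounds do not answer this question, since low-rank methods are used precisely when the eigenvalues decay.

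{\bf Related work.} We write $\tilde O$ and $\tilde\Omega$ to hide powers of $\log\frac{nd}{\eps\delta}$.

{\em Analyses of the Gaussian mechanism.} Dwork, Talwar, Thakurta and Zhang \cite{DTTZ} analyzed the mechanism that adds independent Gaussian noise to the entries of $M$, and proved that it is worst-case optimal for PCA. Mangoubi and Vishnoi \cite{MV22} asked whether the Frobenius bounds of \cite{DTTZ} are tight for all spectral profiles. Using Dyson Brownian motion, they showed that the mechanism approximates $M_k$ with Frobenius error $\tilde O\big(\frac{\sqrt{kd}}{\eps}\cdot\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\big)$ when the top $k$ gaps are all $\tilde\Omega(\sqrt d/\eps)$. Later work needs only the $k$'th gap, first for complex noise \cite{MV25} and then for real noise and in the spectral norm \cite{TVV}. These results concern one mechanism, whose noise has norm about $\sqrt d/\eps$ whatever the spectrum.

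{\em Mechanisms that adapt to the input.} Error bounds that improve when the trace of $M$ is small appear in \cite{Amin,DLY}. For pure DP, d'Orsi, Novikov and McKelvie \cite{DNM} found the optimal error in every Schatten norm as a function of the trace. Singhal and Steinke \cite{SS} and Tsfadia \cite{Tsf} removed the dependence on $d$ from subspace recovery for data very close to a $k$-dimensional subspace. The upper and lower bounds of \cite{Tsf} differ by polynomial factors. Bounds in terms of coherence \cite{HR,LNEN} depend on the singular vectors of $A$ and are incomparable to ours. For mean estimation, Gaucher, Linder, Smith, Ullman and Zakynthinou \cite{GLSUZ} showed, through a lower bound for private sampling, that dimension-free error is impossible when the covariance is unknown. Our lower bound exhibits a related obstruction for outputs of any rank.

{\em This leaves two questions. For a given spectrum, what is the smallest error that any private mechanism can achieve? And can one efficient mechanism achieve it for all spectra?}

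{\bf Our contribution.} We answer both questions up to polylogarithmic factors (Theorem \ref{thm:main}). The answer is a vector $r_1\ge\cdots\ge r_d$ computed from $\sigma$, which plays the role of the singular values of the optimal error. It gives the optimal error in the spectral, Frobenius, nuclear and every other unitarily invariant norm, with no assumption on eigenvalue gaps. For rank-$k$ approximation under a constant relative gap, the optimal Frobenius error is $(r_1^2+\cdots+r_k^2)^{1/2}$ (Corollary \ref{cor:rank}). This ranges from the $\sqrt{kd}/\eps$ of \cite{MV22} down to quantities independent of $d$. We also improve the bounds of \cite{MV22,Tsf} for subspace recovery (Corollary \ref{cor:subspace}).

The algorithm builds on several known tools. Gaussian samples with a data-dependent covariance are private when all leverage scores are small \cite{BBDS,She,AKTVZ}, and filtering by leverage was used for privacy in \cite{BHS,ISSP}. Random projections estimate leverage scores \cite{SpSr}, and the chain of halving ridge parameters comes from spectral sparsification \cite{KLMMS}. We also use the randomized range finder \cite{HMT,HR} and soft thresholding, as in \cite{DNM}. We combine these so that each row controls its own leverage using only released information. The noise can then follow the shape of the data even when there are far too few rows to learn that shape privately.

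The lower bound is a fingerprinting argument \cite{BUV,DSSUV}, in the integration-by-parts form of \cite{CWZ,PH}. Its new ingredients are the hard distribution and a normalization of the output which lets one compare all scales of that distribution at once.

\section{Results}\label{sec:results}

Throughout, $\eps\in(0,1]$ and $\delta\in(0,1)$. We write $\sigma_j(X)$ for the $j$'th largest eigenvalue of a symmetric matrix $X$, with $\sigma_j:=0$ for $j>d$. The symbol $\tn{\cdot}$ denotes a unitarily invariant norm on $\R^{d\times d}$, and $\tn{v}:=\tn{\mathrm{diag}(v)}$ for a vector $v$.

\begin{definition}[\bf Error profile]\label{def:r}
For $\sigma_1\ge\cdots\ge\sigma_d\ge0$ and $j\in[d]$, let
\[
r_j(\sigma):=\min\left\{\sigma_j,\ \ \frac{\sqrt d}{\eps},\ \ \max_{D\in[d]}\ \min\left(\frac{D}{\eps\sqrt j},\ \frac{\sqrt{d\sigma_D}}{\eps},\ \Big(\frac{dD\sigma_D}{\eps^2j}\Big)^{1/3}\right)\right\}.
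\]
\end{definition}

The first two terms are the errors of outputting zero and of the Gaussian mechanism. The third measures how much of the ambient dimension one must pay for, given the tail of the spectrum.

No lower bound can hold at a single input, because a constant mechanism is exact there. We therefore compare with mechanisms that are designed for the given spectrum, but must also work when the data are rotated or shrunk, or when rows are replaced by zero. For $\eta\ge0$, let
\[
\cD(\sigma,\eta):=\{\text{datasets }A\in\R^{n\times d}:\ \sigma_j(A^\top A)\le\sigma_j+\eta\text{ for all }j\in[d]\}.
\]

\begin{theorem}[\bf Main result]\label{thm:main}
There is an absolute constant $c$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item There is a polynomial-time $(\eps,\delta)$-DP algorithm that, given a dataset $A$, outputs a positive semidefinite matrix $\hat M$ with the following guarantee. Let $\sigma$ be the spectrum of $M=A^\top A$. With probability at least $1-\delta$, for all unitarily invariant norms simultaneously,
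\[
\tn{\hat M-M}\le c\log^c\Big(\frac{4nd}{\eps\delta}\Big)\cdot\tn{r(\sigma)}.
\]
\item Let $\delta\le\frac{\eps}{100d}$ and $\eta\in(0,1]$, and let $\sigma$ be the spectrum of the covariance matrix of any $n\times d$ dataset. For every $(\eps,\delta)$-DP mechanism $\cA$ and every unitarily invariant norm, there is $A\in\cD(\sigma,\eta)$ such that, with probability at least $1/4$,
\[
\tn{\cA(A)-A^\top A}\ge\frac{\tn{r(\sigma)}}{c\log^c(4nd/\eta)}.
\]
\end{enumerate}
\end{theorem}

The two parts match. Indeed, $r$ is monotone in $\sigma$, and adding $\eta$ to every $\sigma_j$ increases each $r_j$ by at most $d\eta^{1/3}/\eps$. This is negligible when $\eta$ is a small inverse polynomial. If $\sigma_d$ is at least an inverse polynomial, the tolerance can be removed: apply (b) to $\sigma/2$ with $\eta=\min(1,\sigma_d/2)$, and use $r(\sigma/2)\ge r(\sigma)/2$. Running time is counted in exact real arithmetic, and we have not tried to optimize $c$.

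For example, when $\eps=1$ the optimal spectral-norm error is
\[
r_1=\min\Big\{\sigma_1,\ \sqrt d,\ \max_D\min\big(D,\sqrt{d\sigma_D}\big)\Big\}.
\]
This is at most $(nd)^{1/(2+\alpha)}$ if $\sigma_j\le nj^{-\alpha}$, and it is $O(\log nd)$ if $\sigma_j\le n2^{-j}$.

\paragraph{Application to covariance matrix approximation:} Let $R_k(\sigma):=\big(\sum_{j\le k}r_j(\sigma)^2\big)^{1/2}$, and let $\hat M_k$ be the best rank-$k$ approximation of the output $\hat M$.

\begin{corollary}[\bf Rank-$k$ covariance matrix approximation]\label{cor:rank}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-\delta$, we have $\|\hat M_k-M\|_F-\|M_k-M\|_F\le\tilde O(R_k(\sigma))$. If moreover $\sigma_{k+1}\le(1-\gamma)\sigma_k+\eta$ for some $\gamma\in(0,1]$ and $\eta\ge0$, then on the same event
\[
\|\hat M_k-M_k\|_F\le\frac{\tilde O(R_k(\sigma))+O(\sqrt k\,\eta)}{\gamma}.
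\]
\item Let $\delta,\eta,\sigma$ be as in Theorem \ref{thm:main}(b). For every $(\eps,\delta)$-DP mechanism $\cA$ there is $A\in\cD(\sigma,\eta)$, with $M=A^\top A$ satisfying $\sigma_{k+1}(M)\le\frac12\sigma_k(M)+\eta$, such that with probability at least $1/4$,
\[
\|\cA(A)-M_k\|_F\ge\frac{R_k(\sigma)}{c\log^c(4nd/\eta)}.
\]
\end{enumerate}
\end{corollary}

The proof is in Section \ref{sec:rank}. We always have $R_k\le\sqrt{kd}/\eps$, so (a) recovers the bound of \cite{MV22} up to logarithms, with no condition on additive gaps. By Definition \ref{def:r}, $R_k=\sqrt{kd}/\eps$ if and only if
\[
\sigma_k\ge\sqrt d/\eps\quad\text{and}\quad\text{some }D\ge\sqrt{kd}\text{ has }\sigma_D\ge1\text{ and }D\sigma_D\ge k\sqrt d/\eps .
\]
For these spectra no mechanism improves on $\sqrt{kd}/\eps$ by more than logarithmic factors. At the other extreme, if $\sigma_{k+1}\le1/d$ then $r_j\le k/(\eps\sqrt j)$ for $j\le k$, and so $R_k=\tilde O(k/\eps)$. Both cases include matrices that satisfy the gap assumption of \cite{MV22}.

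\paragraph{Application to subspace recovery:} Let the columns of $V_k$ and $\hat V_k$ be the top $k$ eigenvectors of $M$ and $\hat M$, and let $\tau:=\sum_{i>k}\sigma_i$.

\begin{corollary}[\bf Subspace recovery]\label{cor:subspace}
With probability at least $1-\delta$,
\[
\|\hat V_k\hat V_k^\top-V_kV_k^\top\|_F\le\frac{\tilde O(R_k(\sigma))}{\sigma_k-\sigma_{k+1}}
\]
and
\[
\langle M,V_kV_k^\top-\hat V_k\hat V_k^\top\rangle\le\tilde O\Big(\sum_{j\le k}r_j\Big)\le\tilde O\Big(\frac{k^{3/2}}{\eps}+\Big(\frac{k^2d\tau}{\eps^2}\Big)^{1/3}\Big).
\]
\end{corollary}

The proof is in Section \ref{sec:subspace}. Tsfadia \cite{Tsf} considers constant $\eps$ and data with $\tau\le\zeta^2\sigma_k$, and asks how many rows are needed for the inner product above to be at most $0.001n$. For $k\le\sqrt d$ he obtains the bounds $\tilde O(k+\zeta k^2\sqrt d)$ and $\tilde\Omega(\zeta\sqrt{kd})$. Since $\sigma_k\le n/k$, Corollary \ref{cor:subspace} shows that $\tilde O(k^{3/2}+\zeta\sqrt{kd})$ rows suffice. This matches his lower bound up to the additive $k^{3/2}$.

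\section{Preliminaries}

{\bf Norms.} We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\|X\|_{(k)}$ for the sum of the $k$ largest singular values of $X$. By Ky Fan's dominance theorem \cite{Bha}, if $\|X\|_{(k)}\le\|Y\|_{(k)}$ for all $k$, then $\tn X\le\tn Y$. For symmetric $X$, the matrix $X_+$ is obtained by replacing the negative eigenvalues of $X$ by zero.

\paragraph{The error profile.} The sequence $r_j$ is nonincreasing, and
\begin{equation}\label{eq:rlow}
r_j\ge\min(\sigma_j,\sqrt j/\eps).
\end{equation}
To see this, call the right-hand side $\theta$ and take $D=j$ in Definition \ref{def:r}. Since $\sigma_j\ge\theta$ and $d/\eps^2\ge\max(\theta,\theta^2)$, we have $d\sigma_j/\eps^2\ge\max(\theta^2,\theta^3)$.

\paragraph{Gaussian bounds.}
\begin{lemma}[\cite{DS,HMT}]\label{lem:gauss}
Let $G\in\R^{a\times b}$ have independent $\cN(0,1)$ entries, let $B$ be a fixed matrix with $a$ columns, and let $u>0$. Each of the following holds with probability at least $1-2e^{-u^2/2}$:
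\begin{enumerate}[label=(\roman*),nosep]
\item $\|BG\|_2\le\|B\|_F+(\sqrt b+u)\|B\|_2$;
\item if $a\le b$, all singular values of $G$ are within $\sqrt a+u$ of $\sqrt b$.
\end{enumerate}
\end{lemma}

\paragraph{Privacy tools.} We use the following standard facts \cite{DR}. Privacy parameters add under adaptive composition. Adding Laplace noise $\mathrm{Lap}(s)$ to a quantity of sensitivity $1$ is $(1/s,0)$-DP. Two Gaussians with the same covariance, whose means are at Mahalanobis distance $\Delta\le1$, are $(O(\Delta\sqrt\ell),e^{-\ell/2})$-indistinguishable for every $\ell\ge1$. Chaining an $(\eps_1,\delta_1)$ and an $(\eps_2,\delta_2)$ guarantee, with $\eps_1,\eps_2\le1$, gives $(\eps_1+\eps_2,3\delta_1+3\delta_2)$. The next lemma is also known \cite{She,AKTVZ}, and we include its proof.

\begin{lemma}[\bf Rank-one change of covariance]\label{lem:sample}
Let $\ell\ge1$ and $0<L\le K^{-1/2}$. Let $\Sigma,\Sigma'$ be positive definite, with $\mathrm{rank}(\Sigma-\Sigma')\le1$ and $(1+L)^{-1}\Sigma'\preceq\Sigma\preceq(1+L)\Sigma'$. Then $K$ independent samples from $\cN(0,\Sigma)$ and $K$ independent samples from $\cN(0,\Sigma')$ are $\big(O(L(\sqrt{K\ell}+\ell)),\,2e^{-\ell/2}\big)$-indistinguishable.
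\end{lemma}

\section{Proof Overview of Theorem \ref{thm:main} -- Main Result}

This section presents the algorithm and states the main lemmas. They are proved in Section \ref{sec:lemmas} and combined in Section \ref{sec:main}.

\subsection{Outline of proof}

\begin{enumerate}[leftmargin=14pt]
\item \textbf{Step 1: Shaping the noise.} We release products of $M$ with matrices of about $k$ columns. The noise covariance is roughly the minimum of $I$ and $L(M+\lambda I)$, with $L\approx\eps/\sqrt k$. Its trace is far below $d$ when $\lambda$ is small and the spectrum decays.
\item \textbf{Step 2: Keeping leverage scores small.} This noise gives privacy if every row has ridge leverage at most $L$. We lower $\lambda$ by factors of two, and a row halves its weight whenever its estimated leverage comes close to $L$.
\item \textbf{Step 3: Choosing the parameters.} With $m$ rows in play, we show that some pair $(k,\lambda)$ has small enough error and changes the weights of at most $m/4$ rows. The algorithm finds such a pair privately and recurses on the weight that was removed.
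\item \textbf{Step 4: Fingerprinting along a chain.} For the lower bound, the data have a hidden top eigenspace, followed by blocks of geometrically decreasing variance. We show that a private output that overlaps one block must have comparable overlap, per coordinate, with the next. The last block contains most of the coordinates, so most of the output lies there.
\item \textbf{Step 5: Fitting the chain under the spectrum.} We choose the block sizes and variances so that the dataset lies in $\cD(\sigma,\eta)$. The constraints on this choice are the terms of Definition \ref{def:r}.
\end{enumerate}

\subsection{Steps 1 and 2: The algorithm}

Let $\ell:=\lceil C_0\log\frac{4nd}{\eps\delta}\rceil$ and $\kappa:=\ell^5/\eps$, where $C_0$ is a sufficiently large absolute constant. In the proofs, the constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $C_0$. Below, $G$ and $G'$ are fresh matrices with independent $\cN(0,1)$ entries.

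\medskip
\noindent\textbf{Algorithm 1.} Let $x_1,\dots,x_n$ be the rows of $A$. Set $y_i:=x_i$, $m:=n$ and $\hat M:=0$. While $m\ge8\kappa$, perform the following \emph{phase}. At the end, output $\hat M$.
\begin{enumerate}
\item For each $k\in\{1,2,4,\dots,2^{\lceil\log_2d\rceil}\}$, set $K:=\ell k$, $L:=1/(\kappa\sqrt k)$ and $w_i:=1$ for all $i$. Then, for $t=0,1,\dots,\lfloor\log_2d\rfloor$, perform the following \emph{round}.
\begin{enumerate}
\item Set
\[
\lambda:=\frac{2^{-t}}{L},\qquad N:=\sum_iw_iy_iy_i^\top,\qquad S:=N+\lambda I,\qquad W:=\big(I+(LS)^{-1}\big)^{-1}.
\]
\item Release a matrix $\Phi\in\R^{d\times K}$ with independent $\cN(0,1/K)$ entries. Release $Y:=N\Phi+\kappa W^{1/2}G$, and let the columns of $Q$ be an orthonormal basis of its range. Release $Z:=NQ+\kappa W^{1/2}G'$, and set $B:=\frac12(ZQ^\top+QZ^\top)$.
\item Release
\[
\hat\theta:=\|B-N\|_2+\kappa+\mathrm{Lap}(\kappa/\ell),\qquad\hat m:=\#\{i:w_i<1\}+\kappa+\mathrm{Lap}(\kappa/\ell).
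\]
Store $(B,\hat\theta,\hat m,w)$ as a \emph{candidate}.
\item Release independent $g_1,\dots,g_\ell\sim\cN(0,S^{-1})$. Halve $w_i$ for every $i$ such that $\frac{w_i}{\ell}\sum_{s}\langle g_s,y_i\rangle^2>L/4$.
\end{enumerate}
\item Among the candidates of this phase with $\hat m\le m/2$, select one with the smallest $\hat\theta$. (If there is none, stop.) For this candidate, add $(B-\hat\theta I)_+$ to $\hat M$ and replace each $y_i$ by $\sqrt{1-w_i}\,y_i$. Replace $m$ by $m/2$.
\end{enumerate}

The weights and the matrices $N,S,W$ are never released. The output is a function of the released values, which we call the \emph{transcript}. There are at most $\ell^3$ releases, and the running time is polynomial.

\begin{lemma}[\bf Privacy]\label{lem:priv}
Algorithm 1 is $(\eps,\delta)$-DP.
\end{lemma}

\subsection{Step 3: Choosing the parameters}

In a given phase, let $\mu_1\ge\cdots\ge\mu_d$ be the eigenvalues of $\sum_iy_iy_i^\top$.

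\begin{lemma}[\bf One round]\label{lem:round}
With probability at least $1-\delta$, the candidate of every round satisfies the following, where $u:=\#\{i:w_i<1\}$:
\begin{gather}
u\le\hat m\le u+2\kappa,\qquad u\le\frac{8\ell}{L}\sum_i\min\Big(1,\frac{\mu_i}{\lambda}\Big),\label{eq:count}\\
\|B-N\|_2\le\hat\theta\le O\Big(\mu_{k+1}+\Big(\frac1k\sum_{i>k}\mu_i^2\Big)^{1/2}+\kappa\sqrt{K+\tr W}\Big),\label{eq:err}\\
\tr W\le d\,2^{-t}+\sum_i\min(1,L\mu_i).\label{eq:trace}
\end{gather}
\end{lemma}

\begin{lemma}[\bf One phase]\label{lem:phase}
On the event of Lemma \ref{lem:round}, every phase selects a candidate and leaves at most $m/2$ nonzero rows $y_i$. The selected candidate satisfies $\min(\mu_j,\hat\theta)\le\ell^{13}r_j(\sigma)$ for all $j\in[d]$.
\end{lemma}

\subsection{Step 4: Fingerprinting along a chain}

Let $h,\nu,T,m,p$ be positive integers with $\nu\ge4h$ and $p\ge30T\nu$. Split the coordinates of $\R^p$ into blocks $0,1,\dots,T+1$ of sizes
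\[
\nu_0=h,\qquad\nu_1=\cdots=\nu_T=\nu,\qquad\nu_{T+1}=p-h-T\nu\ge p/2.
\]
Let $c_0\ge c_1>0$, and let $c_i:=2^{1-i}c_1$ for $1\le i\le T+1$. Let $\Sigma$ be the diagonal matrix equal to $c_i$ on block $i$. Draw a Haar-distributed orthogonal matrix $U$, and then draw $X\in\R^{m\times p}$ with independent rows from $\cN(0,U\Sigma U^\top)$. Let $\Pi$ be the projection onto the span of the first $h$ columns of $U$. Set $C_1:=2\cdot10^5$.

\begin{lemma}[\bf Chain lemma]\label{lem:chain}
Suppose that $\delta\le\frac{\eps}{100p}$ and
\begin{equation}\label{eq:hyp}
\nu\ge\frac{C_1T^2\eps m}{\sqrt h},\qquad c_1\nu p\ge\frac{C_1T\eps^2m^2c_0}{h}.
\end{equation}
Consider any $(\eps,\delta)$-DP mechanism, defined on all of $\R^{m\times p}$, that outputs a matrix $V\in\R^{p\times h}$ with orthonormal columns. On input $X$, it satisfies $\E\langle VV^\top,\Pi\rangle\le h/5$.
\end{lemma}

The second condition in \eqref{eq:hyp} contains the full dimension $p$, even though the variance of the last block can be made as small as we like by increasing $T$.

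\subsection{Step 5: Fitting the chain under the spectrum}

Let $T:=\lceil\log_2(4nd/\eta)\rceil$, $p:=\lceil d/2\rceil$ and $P:=C_2T^6$, where $C_2$ is a sufficiently large absolute constant.

\begin{lemma}[\bf Hard instances]\label{lem:hard}
Let $\delta,\eta,\sigma$ be as in Theorem \ref{thm:main}(b), let $k\in[d]$, and suppose that $\theta:=r_k(\sigma)>0$. Then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $k\le P^4$ and $\theta\le P^4\min(\sigma_1,1/\eps)$.
\item There are positive integers $h\le k\le D\le\min(n,d)$ and $m\le n/2$, and numbers $\xi,\varphi>0$, with
\[
h\xi\ge\frac{k\theta}{2P^6},\qquad2\xi\le\sigma_k,\qquad\varphi=\min(\sigma_D,\xi/100),
\]
that have the following property. For every $(\eps,\delta)$-DP mechanism $\cA'$ from $m\times p$ datasets to $\R^{p\times p}$, there are a dataset $X$ and a rank-$h$ projection $\Pi$ such that
\begin{equation}\label{eq:good}
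\|X^\top X-\xi\Pi\|_2\le\frac{\xi}{100},\qquad\sigma_{h+1}(X^\top X)\le\frac\varphi2,\qquad\sigma_i(X^\top X)\le\eta\ \text{ for }i>\frac{D}{30},
\end{equation}
and $\|\cA'(X)-\xi\Pi\|_{(h)}\ge h\xi/4$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\section{Proof of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
The hypotheses are symmetric in $\Sigma$ and $\Sigma'$. After a linear change of variables, $\Sigma=I$ and $\Sigma'=I+se_1e_1^\top$, with $|s|\le L$ and $1+s\ge1/2$. Let $z\in\R^K$ collect the first coordinates of the samples from $\cN(0,\Sigma)$. The log-likelihood ratio is
\[
\frac K2\Big(\log(1+s)-\frac{s}{1+s}\Big)-\frac{s}{2(1+s)}\big(\|z\|_2^2-K\big).
\]
The first term is $O(KL^2)=O(L\sqrt K)$. By Lemma \ref{lem:gauss}(ii), the second is $O(L(\sqrt{K\ell}+\ell))$ with probability at least $1-2e^{-\ell/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:priv}]
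Let $A'$ be $A$ with one row $x$ replaced by zero. It suffices to show that the transcripts on $A$ and $A'$ are $(\eps/2,\delta/6)$-indistinguishable, since any two neighbors are joined by two such steps.

At any time, the pair $(y_i,w_i)$ is a fixed function of $x_i$ and the transcript so far. Let $(y,w)$ be this function evaluated at $x$. It is defined for every transcript, including those produced on $A'$. Let $N',S',W'$ be the matrices formed from the other rows. Given the same transcript so far, the algorithm uses $N'$ on input $A'$ and $N=N'+wyy^\top$ on input $A$. Call a partial transcript \emph{safe} if, in every round begun so far,
\[
v:=w\,y^\top S'^{-1}y\le L,\qquad\text{and}\qquad\|\Phi^\top y\|_2^2\le2\ \text{ if $\Phi$ has been released}.
\]

\emph{The transcript on $A'$ is safe with probability $1-e^{-\Omega(\ell)}$.} The condition on $\Phi$ follows from Lemma \ref{lem:gauss}, as $K\ge\ell$. For $t=0$ we have $v\le1/\lambda=L$. From one round to the next, $\lambda$ is halved and each weight is at most halved, so the new $S'$ is at least half of the old one. On input $A'$, the estimate $\frac w\ell\sum_s\langle g_s,y\rangle^2$ is distributed as $v\chi^2_\ell/\ell$. It is therefore at least $v/2$ with probability $1-e^{-\Omega(\ell)}$. In that case there are two possibilities. Either $w$ is halved, and $v$ does not increase; or $v\le L/2$, and $v$ at most doubles. A union bound over the rounds proves the claim.

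\emph{After a safe partial transcript, the next release is $(O(\eps/\ell^4),e^{-\Omega(\ell)})$-indistinguishable on $A$ and $A'$.} The matrix $\Phi$ does not depend on the data. The two quantities in step (c) change by at most $1$, and $\ell/\kappa=\eps/\ell^4$.

Next, $S-S'$ has rank at most one and $S'\preceq S\preceq(1+L)S'$. Hence the pairs $(S^{-1},S'^{-1})$ and $(W^{-1},W'^{-1})$, and therefore also $(W,W')$, satisfy the hypotheses of Lemma \ref{lem:sample}. Since $L(\sqrt{K\ell}+\ell)\le2\eps/\ell^4$, that lemma handles step (d) and the change of covariance in $Y$ and $Z$.

Finally, the mean of $Y$ changes by $wyy^\top\Phi$. The squared Mahalanobis length of this shift, for columns of covariance $\kappa^2W'$, is at most
\[
\kappa^{-2}\,(w\,y^\top W'^{-1}y)\,\|\Phi^\top y\|_2^2=\kappa^{-2}\big(w\|y\|_2^2+v/L\big)\|\Phi^\top y\|_2^2\le4\kappa^{-2}.
\]
The same bound holds for $Z$, because $\|Q^\top y\|_2\le1$.

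\emph{Composition.} Consider the hybrid process that runs as on $A$ while the transcript is safe, and as on $A'$ afterwards. By composition over at most $\ell^3$ releases, it is $(O(\eps/\ell),e^{-\Omega(\ell)})$-indistinguishable from the run on $A'$. In particular, it becomes unsafe with probability $e^{-\Omega(\ell)}$. This probability bounds its total variation distance from the run on $A$. The lemma follows when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Each event used below has conditional probability $1-e^{-\Omega(\ell)}$, by Lemma \ref{lem:gauss} with deviation parameter $\sqrt\ell/4$ or by the Laplace tail. There are $O(n\ell^3)$ such events, so they all hold with probability at least $1-\delta$. In particular, we may assume that all Laplace variables are at most $\kappa$ in absolute value. This gives the first part of \eqref{eq:count}, and $\|B-N\|_2\le\hat\theta\le\|B-N\|_2+2\kappa$.

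Since $w_i\le1$, we have $\sigma_i(N)\le\mu_i$. The $i$'th eigenvalue of $W$ is at most $\min(1,L\sigma_i(N)+L\lambda)$, which gives \eqref{eq:trace}.

Each estimate in step (d) is at most twice $w_iy_i^\top S^{-1}y_i$. So a weight is halved only if $w_iy_i^\top S^{-1}y_i>L/8$. These quantities sum to $\tr(NS^{-1})\le\sum_i\min(1,\mu_i/\lambda)$. Earlier rounds with the same $k$ have larger $\lambda$, and there are at most $\ell$ of them. This proves the second part of \eqref{eq:count}.

For \eqref{eq:err}, let the columns of $U_1$ be the top $\min(k,d)$ eigenvectors of $N$, and let $N_k:=NU_1U_1^\top$. The matrix $\Phi_1:=U_1^\top\Phi$ has full row rank and $\|\Phi_1^\dagger\|_2\le2$. Thus
\[
Y\Phi_1^\dagger U_1^\top=N_k+\big((N-N_k)\Phi+\kappa W^{1/2}G\big)\Phi_1^\dagger U_1^\top .
\]
The columns of this matrix lie in the range of $Q$, so
\[
\|(I-QQ^\top)N\|_2\le\|N-Y\Phi_1^\dagger U_1^\top\|_2\le\mu_{k+1}+2\|(N-N_k)\Phi\|_2+2\kappa\|W^{1/2}G\|_2 .
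\]
Moreover,
\[
\|B-N\|_2\le\|ZQ^\top-N\|_2\le\|(I-QQ^\top)N\|_2+\kappa\|W^{1/2}G'\|_2.
\]
Applying Lemma \ref{lem:gauss}(i) to the three Gaussian terms, and using $W\preceq I$, gives \eqref{eq:err}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Since $m\ge8\kappa$, by \eqref{eq:count} every candidate with $u\le m/4$ is eligible for selection. This includes those with $t=0$, for which $u=0$. The selected candidate has $u\le m/2$, so at most $m/2$ rows remain nonzero. By induction, at most $m$ rows are nonzero at the start of each phase. Also $\sum_iy_iy_i^\top\preceq M$. Hence
\[
\mu_i\le\sigma_i,\qquad\sum_i\mu_i\le m,\qquad\mu_i=0\ \text{ for }i>m.
\]
Fix $j$, and write $\theta:=r_j$, $a:=\eps\theta$ and $H:=\ell^{13}$. We may assume that $\mu_j>H\theta$. It suffices to find a candidate with $u\le m/4$ and $\hat\theta\le H\theta$. Since $\sigma_j>\theta$, inequality \eqref{eq:rlow} gives $a\ge\sqrt j$, and in particular $\theta\ge1$. We also have
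\begin{equation}\label{eq:m}
m\ge j\mu_j\ge Hj\theta .
\end{equation}

If $a=\sqrt d$, take the largest $k$ and $t=0$. Then \eqref{eq:err} gives $\hat\theta=O(\kappa\sqrt{\ell d})\le H\theta$.

Otherwise $a<\sqrt d$, and $\theta$ equals the maximum over $D$ in Definition \ref{def:r}. For $D=i>a\sqrt j$, the first of the three terms exceeds $\theta$, so one of the other two is at most $\theta$. Therefore
\begin{equation}\label{eq:tail}
\mu_i\le\frac{a^2}{d}\Big(1+\frac{j\theta}{i}\Big)\ \text{ for }i>a\sqrt j,\qquad\Gamma:=\sum_{i>a\sqrt j}\mu_i\le\frac{a^2}{d}\big(\min(m,d)+j\theta\ell\big).
\end{equation}

\emph{Choice of $k$.} Let $k$ be the smallest power of two that is at least $\min(m/\theta,a^2)$. Then $j\le k\le2\min(m/\theta,a^2)$, and the algorithm tries this $k$ because $a^2<d$. If $k\ge m/\theta$, then $\mu_{k+1}\le m/k\le\theta$ and $\sum_{i>k}\mu_i^2\le\theta m\le k\theta^2$. If $k\ge a^2$, then $k\ge a\sqrt j$, and \eqref{eq:tail} gives $\mu_{k+1}\le2\theta$ and
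\[
\sum_{i>k}\mu_i^2\le\frac{2a^4}{d}+\frac{2j^2\theta^2}{k}\le4k\theta^2 .
\]
In both cases the first two terms in \eqref{eq:err} are $O(\theta)$.

\emph{Choice of $t$.} Let $t$ be the largest nonnegative integer with $2^{-t}\ge Ha^2/d$, or $t=0$ if there is none. Then $t\le\log_2d$ and $d\,2^{-t}\le2Ha^2$. Since $k\ge j$, we have $Lj\theta\ell\le a\sqrt j\le a^2\le d$. So \eqref{eq:tail} gives $L\Gamma\le2a^2$. By \eqref{eq:trace},
\[
\tr W\le2Ha^2+a\sqrt j+L\Gamma\le5Ha^2 .
\]
As $K\le2\ell a^2$, inequality \eqref{eq:err} gives $\hat\theta=O(\theta+\kappa\sqrt H\,a)=O(\ell^{11.5}\theta)\le H\theta$.

\emph{Eligibility.} If $t=0$ then $u=0$. Otherwise $L\lambda\ge Ha^2/d$, and \eqref{eq:count} gives $u\le8\ell\big(\frac{a\sqrt j}{L}+\frac{\Gamma}{L\lambda}\big)$. By $k\le2m/\theta$, \eqref{eq:m} and \eqref{eq:tail},
\[
\frac{a\sqrt j}{L}=\ell^5\theta\sqrt{jk}\le\ell^5\sqrt{2mj\theta}\le\ell^5m\sqrt{2/H},\qquad\frac{\Gamma}{L\lambda}\le\frac{m+j\theta\ell}{H}\le\frac{2m}{H}.
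\]
Thus $u=O(m/\sqrt\ell)\le m/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $b:=30T$. Define the weights $f_0=f_{T+1}:=1/p$ and $f_1=\cdots=f_T:=1/(b\nu)\ge1/p$, and let $F$ be the diagonal matrix equal to $f_i$ on block $i$. Set
\[
Y:=U^\top V,\qquad Z:=Y^\top FY\succeq I/p,\qquad J:=YZ^{-1}Y^\top .
\]
Let $\tau_i\ge0$ be the trace of the $i$'th diagonal block of $J$, and let $J_i$ be its $(i,i+1)$ block. The matrix $F^{1/2}JF^{1/2}$ is an orthogonal projection of rank $h$. Hence
\begin{equation}\label{eq:proj}
\sum_if_i\tau_i=h,\qquad f_if_{i+1}\|J_i\|_F^2\le f_i\tau_i\le h .
\end{equation}

\emph{Integration by parts.} Fix $0\le i\le T$, a coordinate $\alpha$ in block $i$, and a coordinate $\beta$ in block $i+1$. Let $y_\alpha\in\R^h$ be row $\alpha$ of $Y$, and let $z_s:=U^\top x_s$, where $x_s$ is row $s$ of $X$. Hold $X$ and $V$ fixed and rotate columns $\alpha,\beta$ of $U$, so that
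\[
\dot y_\alpha=y_\beta,\qquad\dot y_\beta=-y_\alpha,\qquad\dot z_{s\alpha}=z_{s\beta},\qquad\dot z_{s\beta}=-z_{s\alpha}.
\]
Then $\dot Z=(f_i-f_{i+1})(y_\alpha y_\beta^\top+y_\beta y_\alpha^\top)$. Differentiating $J_{\alpha\beta}=y_\alpha^\top Z^{-1}y_\beta$ gives
\[
-\dot J_{\alpha\beta}=J_{\alpha\alpha}-J_{\beta\beta}+(f_i-f_{i+1})\big(J_{\alpha\alpha}J_{\beta\beta}+J_{\alpha\beta}^2\big).
\]
The logarithm of the density of $X$ given $U$ has derivative $(c_{i+1}^{-1}-c_i^{-1})\sum_sz_{s\alpha}z_{s\beta}$. The law of $V$ given $X$ does not depend on $U$, and Haar measure is invariant under the rotation. Since $J$ and $\dot J$ are bounded, we obtain
\[
-\E\dot J_{\alpha\beta}=(c_{i+1}^{-1}-c_i^{-1})\sum_s\E[J_{\alpha\beta}z_{s\alpha}z_{s\beta}].
\]
Let $g_s$ and $g_s'$ be blocks $i$ and $i+1$ of $z_s$, rescaled to be standard Gaussian vectors. Summing over $\alpha$ and $\beta$,
\begin{equation}\label{eq:stein}
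\E\Big[\nu_{i+1}\tau_i-\nu_i\tau_{i+1}+(f_i-f_{i+1})\big(\tau_i\tau_{i+1}+\|J_i\|_F^2\big)\Big]=\frac{c_i-c_{i+1}}{\sqrt{c_ic_{i+1}}}\sum_{s=1}^m\E[g_s^\top J_ig_s'].
\end{equation}

\emph{Using privacy.} By \eqref{eq:proj}, $\|J_i\|_F\le\omega_i:=\sqrt{h/(f_if_{i+1})}$ for every $U$ and $V$. Fix $s$ and let $\psi:=g_s^\top J_ig_s'$. Define $\tilde\psi$ by the same formula, with the same $g_s$ and $g_s'$, but with $V$ computed after replacing $x_s$ by a fresh sample from $\cN(0,U\Sigma U^\top)$. In $\tilde\psi$, the vectors $g_s,g_s'$ and the matrix $J_i$ are independent. So $\E\tilde\psi=0$ and $\E|\tilde\psi|\le\omega_i$.

Conditionally on $U$, $X$ and the fresh sample, $\psi$ and $\tilde\psi$ are $(\eps,\delta)$-indistinguishable and bounded by $\omega_i\|g_s\|_2\|g_s'\|_2$. Comparing their positive parts and their negative parts separately gives
\[
\E\psi\le\E\tilde\psi+(e^\eps-1)\E|\tilde\psi|+2\delta\omega_ip\le2\eps\omega_i .
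\]
Hence the right-hand side of \eqref{eq:stein} is at most $2\eps m\omega_i\sqrt{c_i/c_{i+1}}$.

\emph{The blocks $1,\dots,T$.} Let $q_i:=\E\tau_i/\nu_i$. For $1\le i\le T$ we have $f_i\ge f_{i+1}$, so the last term on the left of \eqref{eq:stein} is nonnegative. Also $\nu_i\sqrt{f_i}\ge\sqrt{\nu/b}$ for $1\le i\le T+1$. Dividing \eqref{eq:stein} by $\nu_i\nu_{i+1}$ and using \eqref{eq:hyp},
\[
q_i-q_{i+1}\le\frac{3\eps m\sqrt h\,b}{\nu}\le\frac hT\qquad(1\le i\le T).
\]
By \eqref{eq:proj}, $q_{T+1}\le hp/\nu_{T+1}\le2h$. Thus $q_i\le3h$ for $1\le i\le T$, and
\[
\sum_{i=1}^Tf_i\E\tau_i\le\frac{3hT}{b}=\frac h{10}.
\]

\emph{The top block.} By \eqref{eq:proj},
\[
(f_0-f_1)\big(\tau_0\tau_1+\|J_0\|_F^2\big)\ge-f_1\tau_1\tau_0-f_1\|J_0\|_F^2\ge-(h+1)\tau_0 .
\]
Since $\nu-h-1\ge\nu/2$, equation \eqref{eq:stein} for $i=0$ gives $\frac\nu2\E\tau_0\le h\nu q_1+2\eps m\sqrt{hpb\nu c_0/c_1}$. Using $p\ge120h$ and \eqref{eq:hyp},
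\[
f_0\E\tau_0\le\frac{6h^2}{p}+4\eps m\sqrt{\frac{hbc_0}{c_1\nu p}}\le\frac h{20}+\frac h{20}.
\]

\emph{Conclusion.} By \eqref{eq:proj}, $f_{T+1}\E\tau_{T+1}\ge4h/5$. Let $Y^{(i)}$ consist of the rows of $Y$ in block $i$. Since $Z\succeq I/p$, we have $f_{T+1}\tau_{T+1}\le\|Y^{(T+1)}\|_F^2$. Therefore
\[
\E\langle VV^\top,\Pi\rangle=\E\|Y^{(0)}\|_F^2\le h-\E\|Y^{(T+1)}\|_F^2\le h/5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hard}]
In this proof, the constants in $O(\cdot)$ do not depend on $C_2$. Let $\bar\theta:=\max(1,\theta)$, and note that $\eps^2\bar\theta^2\le d$. We first find $D\in[k,d]$ such that, with $s:=\min(\sigma_D,\theta)$,
\begin{equation}\label{eq:cons}
\eps\bar\theta\sqrt k\le D,\qquad\eps^2\theta\bar\theta\le ds,\qquad\eps^2k\theta\bar\theta^2\le dDs .
\end{equation}
If $\theta\le\sqrt k/\eps$, take $D=k$. Then $s=\theta$ and $\eps\bar\theta\le\sqrt k$, which gives \eqref{eq:cons}. If $\theta>\sqrt k/\eps$, then $\bar\theta=\theta$, and we take the maximizing $D$ in Definition \ref{def:r}. The three terms there give \eqref{eq:cons} with $\sigma_D$ in place of $s$, and the first shows that $D>k$. The inequalities with $\theta$ in place of $s$ follow from $\eps^2\theta^2\le d$ and $k\le D$.

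By \eqref{eq:cons}, $\sigma_D>0$, so $k\le D\le n$. Also $k\theta\le k\sigma_k\le n$. Thus $n_0:=k\bar\theta\le n$. If $D<P^4$ or $n_0<P^3$, then (A) holds. So assume that $D\ge P^4$ and $n_0\ge P^3$.

\emph{Parameters.} Set
\[
h:=\Big\lceil\frac{k}{P^3}\Big\rceil,\quad m:=\Big\lfloor\frac{n_0}{P^2}\Big\rfloor,\quad\nu:=\Big\lfloor\frac{D}{60T}\Big\rfloor,\quad c_0:=\frac{\theta}{Pn_0},\quad c_1:=\frac{C_1T\eps^2m^2c_0}{h\nu p},\quad\xi:=mc_0 .
\]
Then $\frac{\theta}{2P^3}\le\xi\le\frac{\theta}{P^3}$, so $h\xi\ge k\theta/(2P^6)$ and $2\xi\le\sigma_k$. From $h\le2\min(n_0,D)/P^3$ and $\nu\ge D/(120T)$ we get $m\ge Ph/4$ and $\nu\ge4h$. We also have $p\ge30T\nu$ and $h+T\nu\le D/30$.

The second condition of \eqref{eq:hyp} holds with equality. The first holds because
\[
\frac{\eps m}{\sqrt h}\le\frac{\eps\bar\theta\sqrt k}{\sqrt P}\le\frac{D}{\sqrt{C_2}\,T^3}.
\]
Substituting the parameters gives $c_1\le O(T^2/P^2)\cdot\eps^2\theta\bar\theta/(Dd)$. We now use \eqref{eq:cons}, the bounds $\eps^2\bar\theta\le\sqrt d$ and $\eps^2\theta\bar\theta\le d$, and $d\ge P^4$. They give
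\[
Dc_1\le O\Big(\frac{T^2}{P^2}\Big)\min\Big(s,\frac{\theta}{P^2},1\Big),\qquad mc_1\le O\Big(\frac{T^2}{P^4}\Big)s .
\]
Consequently,
\begin{equation}\label{eq:small}
(m+D)c_1\le O(T^2/P)\min(\sigma_D,\xi),\qquad\tr\Sigma\le hc_0+3Dc_1\le2/P .
\end{equation}
In particular $c_1\le c_0$, so Lemma \ref{lem:chain} applies.

\emph{The spectrum of the sample.} Write $XU=[X_0,X_1,X_2]$, where $X_0$ is block $0$, $X_1$ consists of blocks $1,\dots,T$, and $X_2$ is block $T+1$. By Lemma \ref{lem:gauss}, with probability at least $9/10$ all rows have norm at most $O(\sqrt{T\tr\Sigma})\le1$, and
\[
\|X_0^\top X_0-\xi I\|_2\le O(\xi/\sqrt P),\qquad\|X_1\|_2^2\le O((m+D)c_1),\qquad\|X_2\|_2^2\le O((m+d)2^{-T}c_1)\le O(c_1\eta).
\]
By \eqref{eq:small}, the quantity $\|[X_1,X_2]\|_2^2$ is at most an arbitrarily small constant times $\varphi$ when $C_2$ is large. This gives the first two statements in \eqref{eq:good}. The third holds because $[X_0,X_1]$ has rank at most $D/30$ and $\|X_2\|_2^2\le\eta$.

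\emph{The error.} Extend $\cA'$ to all of $\R^{m\times p}$ by first replacing rows of norm greater than $1$ by zero. This preserves privacy. Let $B$ be the symmetric part of its output, and let the columns of $V$ be the top $h$ eigenvectors of $B$. By Lemma \ref{lem:chain} and Markov's inequality, $\langle VV^\top,\Pi\rangle\le h/2$ with probability at least $3/5$. Since $\langle B,\Pi-VV^\top\rangle\le0$, on this event
\[
\frac{h\xi}{2}\le\langle\xi\Pi,\Pi-VV^\top\rangle\le\langle\xi\Pi-B,\Pi-VV^\top\rangle\le2\|B-\xi\Pi\|_{(h)}\le2\|\cA'(X)-\xi\Pi\|_{(h)} .
\]
So with probability at least $1/2$, the matrix $X$ is a dataset, \eqref{eq:good} holds, and the error is at least $h\xi/4$. By averaging, some realization of $(X,\Pi)$ satisfies (B).
\end{proof}

\section{Proof of Theorem \ref{thm:main} -- Main Result}\label{sec:main}

\begin{proof}[Proof of part (a)]
Privacy is Lemma \ref{lem:priv}. For the error, assume the event of Lemma \ref{lem:round}. Each phase removes exactly the matrix $N$ of the selected candidate from $\sum_iy_iy_i^\top$. Hence
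\[
M-\hat M=\sum_{\text{phases}}\big(N-(B-\hat\theta I)_+\big)+M_{\mathrm{end}},
\]
where $M_{\mathrm{end}}\preceq M$ is the covariance matrix of the rows left at the end. Fewer than $8\kappa$ of these rows are nonzero. So by \eqref{eq:rlow}, $\sigma_j(M_{\mathrm{end}})\le\min(\sigma_j,8\kappa)\le8\ell^5r_j$.

Fix a phase, and let $\Delta:=N-(B-\hat\theta I)_+$. We have $\|B-N\|_2\le\hat\theta$ and $N\succeq0$, so all eigenvalues of $B$ are at least $-\hat\theta$. Therefore $\|(B-\hat\theta I)_+-B\|_2\le\hat\theta$, and $\|\Delta\|_2\le2\hat\theta$. By Weyl's inequality,
\[
\sigma_j(\Delta)\le\sigma_j(N)\le\mu_j,\qquad\sigma_j(-\Delta)\le\sigma_j\big((B-\hat\theta I)_+\big)\le\sigma_j(N)\le\mu_j .
\]
By Lemma \ref{lem:phase}, both $\Delta_+$ and $(-\Delta)_+$ have $j$'th eigenvalue at most $\min(\mu_j,2\hat\theta)\le2\ell^{13}r_j$. Thus $\tn\Delta\le4\ell^{13}\tn r$. There are at most $\ell$ phases, so $\tn{\hat M-M}\le(4\ell^{14}+8\ell^5)\tn r$.
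\end{proof}

\begin{proof}[Proof of part (b)]
Let $\mathbf 1_k\in\R^d$ be the indicator vector of the first $k$ coordinates. Splitting $r$ into dyadic blocks gives $\tn r\le(1+\log_2d)\max_kr_k\tn{\mathbf 1_k}$. Fix a maximizing $k$. We may assume that $\theta:=r_k>0$. By Ky Fan's theorem, $\|X\|_{(k)}\ge kz$ implies $\tn X\ge z\tn{\mathbf 1_k}$. So it suffices to find $A\in\cD(\sigma,\eta)$ on which, with probability at least $1/4$,
\begin{equation}\label{eq:goal}
\|\cA(A)-A^\top A\|_{(k)}\ge\frac{k\theta}{10P^8}.
\end{equation}
We consider the two cases of Lemma \ref{lem:hard}.

\paragraph{Case (A).} Let $q:=\min(n,\lfloor1/\eps\rfloor)$ and $s:=\min(\sigma_1,q)$. Since $\sigma_1\le n$, we have $s\ge\frac12\min(\sigma_1,1/\eps)$. Consider the zero dataset, and the dataset with $q$ rows equal to $\sqrt{s/q}\,e_1$ and all other rows zero. Both lie in $\cD(\sigma,\eta)$, and their covariance matrices are at spectral distance $s$. By group privacy, the outputs on these datasets are $(1,e/100)$-indistinguishable. Since $e/4+e/100<3/4$, the spectral error cannot be less than $s/2$ with probability greater than $3/4$ on both. As $s/2\ge\theta/(4P^4)$ and $k\le P^4$, this gives \eqref{eq:goal}.

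\paragraph{Case (B).} Let $\cA'$ pad an $m\times p$ dataset with zeros, run $\cA$, and return the top-left $p\times p$ block of the result. Let $X$ and $\Pi$ be given by Lemma \ref{lem:hard}, and let $A$ be the padded $X$. By \eqref{eq:good}, the $i$'th eigenvalue of $A^\top A$ is
\begin{itemize}[nosep]
\item at most $2\xi\le\sigma_k\le\sigma_i$ for $i\le h$,
\item at most $\varphi\le\sigma_D\le\sigma_i$ for $h<i\le D$, and
\item at most $\eta$ for $i>D$.
\end{itemize}
So $A\in\cD(\sigma,\eta)$. Passing to a submatrix does not increase $\|\cdot\|_{(h)}$. Hence, with probability at least $1/2$,
\[
\|\cA(A)-A^\top A\|_{(k)}\ge\|\cA'(X)-X^\top X\|_{(h)}\ge\frac{h\xi}{4}-\frac{h\xi}{100}\ge\frac{k\theta}{10P^6}.\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor:rank} -- Covariance Matrix Approximation}\label{sec:rank}

Let $\|X\|_{F,2k}$ be the Euclidean norm of the $2k$ largest singular values of $X$. This norm is unitarily invariant, so Theorem \ref{thm:main}(a) gives, with probability at least $1-\delta$,
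\begin{equation}\label{eq:F2k}
\|\hat M-M\|_{F,2k}\le\tilde O(R_k).
\end{equation}

\paragraph{Upper bound.} We have $\|\hat M_k-\hat M\|_F\le\|M_k-\hat M\|_F$, and $\hat M_k-M_k$ has rank at most $2k$. So for any matrix $M'$,
\begin{equation}\label{eq:basic}
\|\hat M_k-M'\|_F^2-\|M_k-M'\|_F^2\le2\langle\hat M-M',\hat M_k-M_k\rangle\le2\|\hat M-M'\|_{F,2k}\|\hat M_k-M_k\|_F .
\end{equation}
Take $M'=M$ and use $\|\hat M_k-M_k\|_F\le\|\hat M_k-M\|_F+\|M_k-M\|_F$. This gives
\[
\|\hat M_k-M\|_F-\|M_k-M\|_F\le2\|\hat M-M\|_{F,2k},
\]
which is the first claim.

For the second claim, take $M':=M_k+\Delta$ with $\Delta:=(M-M_k-\eta I)_+$. Then $\|M-M'\|_2\le\eta$ and $\|\Delta\|_2\le(1-\gamma)\sigma_k$. If $\gamma<1$, then $M_k$ is a best rank-$k$ approximation of $M_k+\Delta/(1-\gamma)$. Comparing it with $\hat M_k$ and expanding the squares gives
\[
2\langle\hat M_k-M_k,\Delta\rangle\le(1-\gamma)\|\hat M_k-M_k\|_F^2 .
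\]
This also holds if $\gamma=1$, since then $\Delta=0$. The left-hand side of \eqref{eq:basic} equals $\|\hat M_k-M_k\|_F^2-2\langle\hat M_k-M_k,\Delta\rangle$, so it is at least $\gamma\|\hat M_k-M_k\|_F^2$. Hence
\[
\|\hat M_k-M_k\|_F\le\frac2\gamma\big(\|\hat M-M\|_{F,2k}+\sqrt{2k}\,\eta\big).
\]

\paragraph{Lower bound.} Choose $j\le k$ maximizing $jr_j^2$, so that $R_k^2\le(1+\log k)\,jr_j^2$. We may assume that $\theta:=r_j>0$. Apply Lemma \ref{lem:hard} with $j$ in place of $k$.

In case (A), the two datasets of Section \ref{sec:main} have rank at most one. They satisfy the gap condition and $M_k=M$. On one of them the error is at least $\theta/(4P^4)\ge\sqrt j\,\theta/(4P^6)$ with probability at least $1/4$.

In case (B), we extend an $m\times p$ dataset $X$ to an $n\times d$ dataset $A$ by a rule that does not depend on $X$. The mechanism $\cA'$ runs $\cA$ on $A$ and returns the top-left $p\times p$ block. Let $X$ be the dataset that the lemma provides for this $\cA'$. The rule depends on the size of $k$.
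\begin{itemize}
\item If $k\ge D/30$, we pad with zeros. Then $A\in\cD(\sigma,\eta)$ as before, and $\sigma_{k+1}(M)\le\eta$.
\item If $k<D/30$, we also add fixed rows whose covariance matrix is $\varphi$ times the projection onto $k-h$ of the last $d-p$ coordinates. This takes at most $k\lceil\varphi\rceil\le\frac{D}{30}(\sigma_D+1)\le n/15$ rows. The top $h$ eigenvalues of $M$ lie in $[\varphi,2\xi]$, the next $k-h$ equal $\varphi$, and the rest are at most $\varphi/2$. At most $k+D/30\le D$ eigenvalues exceed $\eta$. So $A\in\cD(\sigma,\eta)$ and $\sigma_{k+1}(M)\le\sigma_k(M)/2$.
\end{itemize}
In both cases the top-left block of $M_k$ is within spectral distance $\varphi/2$ of $X^\top X$, and hence within $\xi/50$ of $\xi\Pi$. Therefore, with probability at least $1/2$,
\[
\|\cA(A)-M_k\|_F\ge\frac{\|\cA(A)-M_k\|_{(h)}}{\sqrt j}\ge\frac{h\xi/4-h\xi/50}{\sqrt j}\ge\frac{\sqrt j\,\theta}{10P^6}.
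\]
This proves the corollary, after increasing $c$ if necessary. \qed

\section{Proof of Corollary \ref{cor:subspace} -- Subspace Recovery}\label{sec:subspace}

Let $\Delta:=V_kV_k^\top-\hat V_k\hat V_k^\top$. Since $\langle\hat M,\Delta\rangle\le0$,
\[
\langle M,\Delta\rangle\le\langle M-\hat M,\Delta\rangle\le\min\big(\|\hat M-M\|_{F,2k}\|\Delta\|_F,\ 2\|\hat M-M\|_{(k)}\big).
\]
By the curvature lemma of \cite{VL}, $\langle M,\Delta\rangle\ge\frac12(\sigma_k-\sigma_{k+1})\|\Delta\|_F^2$. Together with \eqref{eq:F2k}, this gives the first bound.

Theorem \ref{thm:main}(a) for the norm $\|\cdot\|_{(k)}$ gives $\langle M,\Delta\rangle\le\tilde O(\sum_{j\le k}r_j)$. For $D\ge2k$ we have $D\sigma_D\le2(D-k)\sigma_D\le2\tau$. In Definition \ref{def:r}, use the first inner term for $D<2k$ and the third for $D\ge2k$. This gives
\[
r_j\le\frac{2k}{\eps\sqrt j}+\Big(\frac{2d\tau}{\eps^2j}\Big)^{1/3},
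\]
and summing over $j\le k$ completes the proof. \qed

\section{Conclusion and Future Work}

The optimal error of $(\eps,\delta)$-private covariance approximation is governed by a single vector $r(\sigma)$, in all unitarily invariant norms and, under a relative gap, at every rank. It depends on the tail of the spectrum, which plays no role in the noise of the Gaussian mechanism.

Several questions remain. The powers of the logarithms in our bounds are large, so Algorithm 1 is not practical as stated. Our lower bound needs a tolerance $\eta>0$, and it says nothing about classes of exactly low-rank matrices, where exact subspace recovery is possible \cite{SS}. Finally, we do not claim that the dependence on $\gamma$ in Corollary \ref{cor:rank}, or the bounds of Corollary \ref{cor:subspace}, are optimal for every spectrum. Finding the analogue of $r(\sigma)$ for subspace recovery is the natural next problem.

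\end{document}
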